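# FINITE REDUCIBILITY OF NOETHER IDENTITIES: EXISTENCE AND RIGIDITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Koszul–Tate complex of a Lagrangian system is built from its Noether identities, the identities among them, and so on. This hierarchy is usually assumed to be finite. We find what the assumption means for Lagrangians that are rational in the jets of even fields on an $n$-dimensional base. We prove that a finite hierarchy forces the Batalin–Vilkovisky rank conditions along every solution. In particular, no finite Koszul–Tate complex exists if the number of gauge symmetries of the linearized equations jumps at some solution. At the generic solution of a component of the shell, a finite complex exists if and only if the Euler–Lagrange ideal is generated by a regular sequence. Homology regularity is then automatic, and reducibility of stage $n-1$ suffices. On a reduced component, a finite complex always exists over a dense open set, and stage $n-2$ suffices for $n\ge3$. Both bounds are sharp.

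## Introduction

The antifield description of a gauge theory starts from the Noether identities of its Euler–Lagrange operator and their successive syzygies. Batalin and Vilkovisky [4] postulated that the ranks of the Hessian and of the generators of all stages are given by alternating sums of the numbers of generators. Fisch and Henneaux [9] constructed the Koszul–Tate complex under regularity conditions of this kind. Giachetta, Mangiarotti and Sardanashvily [10] replaced these with a homology regularity condition, and derived the gauge symmetries of all stages from the complex. They assume that the identities of each stage are finitely generated and that the hierarchy ends at some stage $N$. Similar assumptions are made in [3, 18, 19]. This leaves open which Lagrangians have a finite hierarchy, and how irregular they can be.

In Section 2, we prove existence (Theorem 1). All three hypotheses of [10] hold over a dense open subset of every reduced component of the shell, with $N$ bounded by the dimension of the base. They also hold at the generic solution of any component that is a complete intersection there. For linear equations, such a bound goes back to Hilbert and Janet. Nonlinear systems with $n\le2$ were treated by Lyakhovich and Sharapov [14, 15]. The reduced case is close to Malgrange's generic involutivity theorem [16] and to Verbovetsky's comparison of the compatibility and Koszul–Tate complexes [21].

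Our main result is the converse, proved in Section 3. Finiteness of the hierarchy, with no regularity assumption, implies that the shell is generically a complete intersection (Theorem 2). It also implies the Batalin–Vilkovisky rank conditions along *every* solution (Theorem 3). Thus a theory whose linearization acquires extra gauge symmetries on a special background has no finite Koszul–Tate complex. We know of no earlier result of this kind for differential equations.

For Noetherian rings, the analogous statement is Quillen's conjecture that a bounded cotangent complex characterizes complete intersections [20]. It was proved by Avramov and Halperin [1, 2, 11]; see also [5]. Those theorems do not apply here, because jet rings are not Noetherian and each antifield contributes infinitely many variables. We use the part of Halperin's argument that survives (Proposition 3). We supplement it with a Nakayama lemma for differential modules, a curve selection lemma for solutions, and a dimension count of jets and gauge orbits.

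Section 4 shows that the bounds are sharp, and applies Theorem 3 to first-order gravity and higher-dimensional Chern–Simons theories. Four algebraic lemmas are proved in Section 5. Our setting is algebraic and local on the base. Odd fields and arbitrary smooth Lagrangians are not considered.

## 1. Preliminary. Solutions and Koszul–Tate complexes

Let $k$ be a field of characteristic zero with $n\ge1$ commuting derivations, for instance $\mathbb R$ or a field of meromorphic functions of $x^1,\dots,x^n$. Let $k\{y\}$ be the ring of polynomials in the jet variables $y^A_\Lambda$, where $A=1,\dots,r$ and $\Lambda$ is a symmetric multi-index. Total derivatives are denoted by $d_\lambda$ and $d_\Lambda$. A Lagrangian $\mathcal L$ is an element of a ring $\mathcal A=k\{y\}[1/h]$. Put
$$\mathcal E_A=\sum_\Lambda(-1)^{|\Lambda|}d_\Lambda(\partial^\Lambda_A\mathcal L),\qquad I=(d_\Lambda\mathcal E_A),\qquad \mathcal B=\mathcal A/I .$$
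We keep the symbols $I$ and $\mathcal B$ when $\mathcal A$ is replaced by a localization.

**Definition 1.** A *solution* is a prime ideal $\mathfrak p\supset I$ stable under all $d_\lambda$. Its residue field is denoted by $K=K(\mathfrak p)$. A solution is *generic* if it is a minimal prime over $I$. The corresponding component of the shell is *reduced* if $I\mathcal A_{\mathfrak p}=\mathfrak p\mathcal A_{\mathfrak p}$.

The functions that vanish on a real or complex analytic solution, or on an irreducible family of such solutions, form an ideal of this kind. An inclusion $\mathfrak q\subset\mathfrak p$ means that $\mathfrak p$ lies in the closure of $\mathfrak q$. All minimal primes over $I$ are solutions [13].

For a differential ring $R$, let $R[d]$ be the ring of operators $\sum a^\Lambda d_\Lambda$ with $a^\Lambda\in R$. If $K$ is a field, $K[d]$ is a Noetherian domain whose associated graded ring is polynomial. Ranks of modules and operators are taken over its skew field of fractions. An operator and its formal adjoint have equal rank. We use three standard facts.

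**(F1)** If $q_1,\dots,q_a$ generate a $K[d]$-module of rank $\rho$, the elements $d_\Lambda q_i$ with $|\Lambda|<m$ span a space of dimension $\rho m^n/n!+O(m^{n-1})$ [12].

**(F2)** A surjection $F_1\to Q$ from a finite free $K[d]$-module extends to a resolution $0\to F_s\to\dots\to F_1\to Q\to0$ by finite free modules, with $s\le n+1$. If $n\ge3$ and $Q$ embeds in a finite free module, one can take $s\le n$. This follows from Hilbert's syzygy theorem and Schanuel's lemma. The last syzygy is stably free, and one adds a free summand to the last two terms. For $n=1$ it is already free.

**(F3)** Over a local ring, let a map from a free module to a flat module be injective modulo the maximal ideal. Then it stays injective after tensoring with any module. To see this, write the flat module as a direct limit of finite free modules.

The *Jacobi operator* is the $\mathcal B[d]$-linear map
$$\ell:\mathcal B[d]^r\to\mathcal B[d]^r,\qquad e_A\mapsto\sum\partial^\Lambda_B(\mathcal E_A)\,d_\Lambda\theta^B ,$$
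where $e_A$ and $\theta^B$ are the bases. It factors through the surjection $\mathcal B[d]^r\to I/I^2$ given by $e_A\mapsto\mathcal E_A$. The integer
$$g(\mathfrak p)=r-\operatorname{rank}(K(\mathfrak p)\otimes\ell)$$
is the number of independent gauge symmetries of the equations linearized along $\mathfrak p$.

We call a possibly infinite family a *regular sequence* if the Koszul complex of each finite subfamily is exact in positive degrees.

**Lemma 1.** *For each solution $\mathfrak p$ there is $H\notin\mathfrak p$ such that $\mathfrak p\mathcal A[1/H]$ is generated by a regular sequence with linearly independent differentials. This sequence consists of total derivatives of finitely many elements.*

*Proof.* Take a characteristic set of $\mathfrak p\cap k\{y\}$, and let $H$ be the product of its initials and separants [13]. For each jet variable $v$ that is a leader or a derivative of a leader, choose one prolongation of a member of the set whose leader is $v$. Ritt's reduction by the chosen elements takes any element of $\mathfrak p$, multiplied by a power of $H$, to a reduced element of $\mathfrak p$, which is zero. So they generate $\mathfrak p\mathcal A[1/H]$. Their Jacobian matrix with respect to their leaders is triangular, with separants on the diagonal. Hence they form a regular sequence with independent differentials. q.e.d.

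**Definition 2.** Over a localization $\mathcal A'$ of $\mathcal A$, let $\mathcal P$ be the free graded commutative algebra on the jets of finitely many antifields. Let $r_i$ of the antifields have degree (antifield number) $i$, where $1\le i\le s$ and $r_1=r$. Let $\delta$ be an $\mathcal A'$-linear derivation of degree $-1$ such that
$$\delta^2=0,\qquad [\delta,d_\lambda]=0,\qquad \delta\bar y_A=\mathcal E_A,$$
where the $\bar y_A$ are the antifields of degree one. We call $\mathcal P$ a *finite Koszul–Tate complex* of stage $N=s-2$ if $H_i(\mathcal P)=0$ for $1\le i\le s$.

Let $\mathcal P_{(q)}$ be the subalgebra generated in degrees at most $q$. The complex is *homology regular* if, for $2\le q<s$, every cycle of degree $q$ in $\mathcal P_{(q-1)}$ is a boundary in $\mathcal P_{(q)}$.

These are the notions of [10]. Exactness above degree $s$ is not required, and homology regularity is not part of the definition of a finite complex.

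A *Tate resolution* $\mathcal G$ is a free dg algebra over $\mathcal A'$, with any number of generators of positive degree, whose only homology is $H_0=\mathcal B$. Total derivatives need not act on it. A finite Koszul–Tate complex extends to a Tate resolution by generators of degree at least $s+2$.

The *linearization* $C(\mathcal G)$ is the complex of free $\mathcal B$-modules on the generators, with the linear part of $\delta$ as differential. Up to homotopy equivalence it does not depend on $\mathcal G$: it is the cotangent complex, and $H_1(C(\mathcal G))=I/I^2$ [20]. If $I$ is generated by a regular sequence, it is equivalent to the free module $I/I^2$ placed in degree one.

The linearization of $\mathcal P$ is a complex of $\mathcal B[d]$-modules
$$C(\mathcal P):\quad 0\to C_s\to\dots\to C_2\to C_1,\qquad C_i=\mathcal B[d]^{r_i}.\tag{1}$$
Its maps are the Noether operators of all stages, restricted to the shell.

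**Proposition 1.** *Let $C=C(\mathcal G)$ and $Q_i=\operatorname{coker}(C_{i+1}\to C_i)$. For $q\ge1$ we have $H_q(\mathcal G_{(q)})\cong Q_{q+1}$, and the map $Q_{q+1}\to C_q$ sends a cycle to its linear part. A finite Koszul–Tate complex is homology regular if and only if (1) is exact at $C_i$ for all $i\ge3$.*

*Proof.* Since $\mathcal G$ is acyclic, $H_q(\mathcal G_{(q)})=H_{q+1}(\mathcal G/\mathcal G_{(q)})$. The quotient starts in degree $q+1$, where it is spanned by generators. In degree $q+2$ it is spanned by generators and by products of generators of degrees $1$ and $q+1$. So this homology is $Q_{q+1}$.

In the same way, $H_q(\mathcal G_{(q)}/\mathcal G_{(q-1)})=C_q$ for $q\ge2$. The image of $H_q(\mathcal G_{(q-1)})$ in $H_q(\mathcal G_{(q)})$ is therefore $\ker(Q_{q+1}\to C_q)=H_{q+1}(C)$. q.e.d.

The next two lemmas are proved in Section 5.

**Lemma 2.** *If $R$ is a differential domain and $Q$ is a finitely generated $R[d]$-module, then $Q[1/f]$ is free over $R[1/f]$ for some $f\ne0$.*

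**Lemma 3.** *Let $R$ be a local differential ring whose maximal ideal $\mathfrak m$ is differential, and put $\kappa=R/\mathfrak m$.*

*(i) For a finitely generated $R[d]$-module $Q$, there are a finitely generated ideal $\mathfrak a\subset\mathfrak m$ and a family in $Q$ that is a basis of $\kappa\otimes Q$ and spans $Q/\mathfrak aQ$ over $R$.*

*(ii) Let $P'\to P\to P''$ be a complex of $R[d]$-modules that are flat over $R$, with $P$ finite free over $R[d]$. Suppose that it is exact after tensoring with $\kappa$. Then there is a finitely generated ideal $\mathfrak a\subset\mathfrak m$ such that it is exact after tensoring with any $R$-module killed by a power of $\mathfrak a$.*

The ideal $\mathfrak a$ need not be differential. If $R=\mathcal B_{\mathfrak p}$ with $\mathfrak p$ generic, all elements of $\mathfrak m$ are nilpotent, so $\mathfrak a$ is nilpotent. The family in (i) then spans $Q$, and (ii) applies to all $R$-modules.

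## 2. Existence of finite Koszul–Tate complexes

**Proposition 2.** *Let $I$ be generated by a regular sequence over $\mathcal A'$.*

*(i) Every finite resolution of $I/I^2$ by finite free $\mathcal B[d]$-modules that begins with $e_A\mapsto\mathcal E_A$ is the linearization of a finite Koszul–Tate complex.*

*(ii) Every finite Koszul–Tate complex over $\mathcal A'$ is homology regular and is exact in all positive degrees.*

*Proof.* Suppose that antifields of degrees at most $q$ have been introduced, and that the resulting algebra $\mathcal P$ has $H_i(\mathcal P)=0$ for $0<i<q$. Complete it to a Tate resolution by generators of degree greater than $q$. The cotangent complex has no homology above degree one. By Proposition 1, taking linear parts gives an isomorphism
$$H_q(\mathcal P)\cong\ker(C_q\to C_{q-1}),\tag{2}$$
where $C_0$ stands for $I/I^2$. This isomorphism commutes with the $d_\lambda$.

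For (i), choose cycles whose linear parts are the images of the basis of $C_{q+1}$. Adjoin antifields with these cycles as boundaries, together with their jets. This kills $H_q$, and we continue by induction.

For (ii), apply (2) successively for $q>s$, where $C_q=0$. Homology regularity follows from Proposition 1. q.e.d.

**Theorem 1.** *Let $\mathfrak p$ be a generic solution.*

*(i) If $I\mathcal A_{\mathfrak p}$ is generated by a regular sequence, there is a finite Koszul–Tate complex over $\mathcal A_{\mathfrak p}$ of stage $N\le n-1$.*

*(ii) If the component is reduced, there is such a complex over $\mathcal A[1/f]$ for some $f\notin\mathfrak p$. For $n\ge3$ one can take $N\le n-2$.*

*These complexes are homology regular and exact in all positive degrees.*

*Proof.* (i) Work over $\mathcal B_{\mathfrak p}$, and take a resolution of $K\otimes I/I^2$ as in (F2). Since $I/I^2$ is flat, the kernel $Z$ of $C_1\to I/I^2$ is flat, and $K\otimes Z$ is the kernel over $K$. Lift the second map of the resolution to a map $C_2\to Z$. It is surjective by Lemma 3(ii), applied to $C_2\to C_1\to I/I^2$. Repeating this with $Z$ in place of $I/I^2$, we lift the whole resolution. Proposition 2 now applies.

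(ii) The finitely many elements in Lemma 1 lie in $I\mathcal A_{\mathfrak p}$. After inverting one element outside $\mathfrak p$, we may thus assume that $I=\mathfrak p$ and that this ideal is generated by the sequence of Lemma 1. Then $\mathcal B$ is a domain, and $I/I^2$ is isomorphic to the image of $\ell$. By (F2), there is an exact sequence
$$0\to K[d]^{r_s}\to\dots\to K[d]^{r_1}\xrightarrow{\ \ell\ }K[d]^r$$
with $s\le n+1$, and with $s\le n$ if $n\ge3$.

Invert the denominators of its maps to obtain a complex over $\mathcal B[d]$. By Lemma 2, after one more localization all its cokernels are free over $\mathcal B$. Its homology modules are then torsion-free and vanish over $K$, so they are zero. Apply Proposition 2. q.e.d.

**Remark 1.** Over $\mathcal A[1/f]$, the finiteness and homology hypotheses of the inverse second Noether theorem of [10] are thus fulfilled. Its formulas give a finite hierarchy of gauge symmetries there.

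## 3. Rigidity of finite Koszul–Tate complexes

**Theorem 2.** *At a generic solution $\mathfrak p$, a finite Koszul–Tate complex over $\mathcal A_{\mathfrak p}$ exists if and only if $I\mathcal A_{\mathfrak p}$ is generated by a regular sequence. In that case every such complex is homology regular, and there is one of stage $N\le n-1$.*

**Theorem 3.** *Let $\mathfrak p$ be any solution, and let $\mathcal P$ be a finite Koszul–Tate complex over $\mathcal A_{\mathfrak p}$.*

*(i) The Noether operators of all stages form an exact sequence along $\mathfrak p$:*
$$0\to K[d]^{r_s}\to\dots\to K[d]^{r_2}\to K[d]^{r_1}.$$
*In particular, for $i\ge2$ the operator on $K[d]^{r_i}$ has rank $r_i-r_{i+1}+r_{i+2}-\cdots$.*

*(ii) The number of gauge symmetries of the linearized equations is*
$$g(\mathfrak p)=r_2-r_3+r_4-\cdots .$$

A complex over $\mathcal A_{\mathfrak p}$ localizes to $\mathcal A_{\mathfrak q}$ whenever $\mathfrak q\subset\mathfrak p$. Hence Theorem 3 has the following consequence.

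**Corollary 1.** *If $\mathfrak q\subset\mathfrak p$ are solutions with $g(\mathfrak q)\ne g(\mathfrak p)$, there is no finite Koszul–Tate complex in any Zariski neighbourhood of $\mathfrak p$. For every choice of generators, either the identities of some stage are not finitely generated or the hierarchy never ends.*

We first examine the fibre of the cotangent complex at one solution. The use of a gap in that complex is Halperin's idea [11]. Step 2 below adapts the argument of Félix and Halperin [8] for the vanishing of even Gottlieb groups.

**Proposition 3.** *Let $\mathcal G$ be a Tate resolution over $\mathcal A_{\mathfrak p}$. Put $C=C(\mathcal G)$ and $H_i=H_i(K\otimes C)$. Suppose that $Q_m=\operatorname{coker}(C_{m+1}\to C_m)$ is free over $\mathcal B$ for some $m\ge1$. Let $t$ be the largest $i\le m$ with $H_i\ne0$, or $t=0$ if there is none.*

*(i) If $t\ge2$, then $t$ is odd and $H_{t-1}=0$.*

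*(ii) If $t\le1$, then every family in $I$ that is linearly independent in $H_1=K\otimes I$ is a regular sequence.*

*Proof.* All dg objects here are bounded below, and "free" refers to the underlying graded object. Maps from free objects lift along surjective quasi-isomorphisms, and tensoring with a free dg module preserves quasi-isomorphisms. Put $G=K\otimes_{\mathcal A}\mathcal G$. Then $G_0=K$ and $H(G)=\operatorname{Tor}^{\mathcal A}(K,\mathcal B)$.

*Step 1. Let $1\le q\le m$ and $q\ge t-1$. Every functional $\xi$ on $H_q$ is induced by a chain derivation $\theta:G\to G$ of degree $-q$.*

Let $C'$ be the complex $Q_m\to C_{m-1}\to\dots\to C_1$ of free $\mathcal B$-modules. Choose a surjective quasi-isomorphism $\Omega'\to C'$ from a free dg $\mathcal G$-module. The map $\Omega_{\mathcal G/\mathcal A}\to C\to C'$ from the module of Kähler differentials lifts to $\Omega'$. This gives a chain derivation
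$$G\to\Omega'_K=K\otimes_{\mathcal A}\Omega'.$$
The map $\mathcal B\otimes_{\mathcal G}\Omega'\to C'$ is a quasi-isomorphism of free complexes. Hence $K\otimes_G\Omega'_K$ has homology $H_i$ in degrees $i\le t$, and none in higher degrees.

Represent $\xi$ by a $G$-linear chain map $\Omega'_K\to K$ of degree $-q$. Lift it successively to the truncations $G/(G_{>i}+\delta G_{i+1})$ for $i\ge1$. The $i$-th obstruction lies in
$$\operatorname{Hom}_K\big(H_{q+i+1}(K\otimes_G\Omega'_K),\,H_i(G)\big).$$
This group is zero because $q+i+1>t$. In the limit we get a chain map $\Omega'_K\to G$. Its composite with the derivation above is $\theta$.

*Step 2. If $q\ge2$ is even, a chain derivation of degree $-q$ induces the zero functional on $H_q$.*

Split the space of generators of $G$ as $V\oplus U\oplus\delta_{\rm lin}U$, where $\delta_{\rm lin}$ is the linear part of $\delta$ and $V_i\cong H_i$. Since $G$ is free over the contractible algebra $K[U,\delta U]$, the projection onto $M=G/(U,\delta U)=K[V]$ is a quasi-isomorphism. It therefore has a section. In $M$, the elements of $\delta V$ are decomposable. If the claim fails, the projection and the section give a chain derivation $\theta$ of $M$ and an element $x\in V_q$ with $\theta x=1$.

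We adjoin to $M$ a variable $\sigma v$ of degree $|v|+1$ for each basis element $v$ of $V_{<q}$. Give $V$ weight $1$, and give each $\sigma v$ weight $\epsilon=1/q$. The derivation $\iota$ with $\iota(\sigma v)=v$ and $\iota(V)=0$ raises weight by exactly $1-\epsilon$. It is acyclic in positive weight on each algebra $K[V_{<i},\sigma V_{<i}]$.

Suppose that $\delta$ is defined on this algebra and that $\delta-\iota$ raises weight by at least $1$. Then every cycle of weight at least $2$ bounds an element of weight at least $1+\epsilon$. Indeed, its component of lowest weight is an $\iota$-cycle and can be removed, and only finitely many weights occur in each degree. For $v\in V_i$, we thus find $u_v$ of weight at least $1+\epsilon$ with $\delta u_v=\delta v$. If $i<q$, put $\delta(\sigma v)=v-u_v$ and continue.

We obtain a dg algebra $M'=M[\sigma V_{<q}]$ and a cycle $\tau=x-u_x$ in it. A monomial of degree $q$ in the $\sigma v$ alone has weight at most $1/2$. Hence $\tau\in M_{>0}M'$. Extend $\theta$ by $\theta(\sigma v)=0$. This is a chain derivation with $\theta\tau=1$, so $\theta^a(\tau^a)=a!$. Thus no power of $\tau$ is a boundary.

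On the other hand, let $S$ be the local ring of $K[y^A_\Lambda]$ at the $K$-point given by $\mathfrak p$. It is flat over $\mathcal A_{\mathfrak p}$. Let $E$ be the Koszul complex over $S$ on the coordinates centred at this point. It resolves $K$, so there are surjective quasi-isomorphisms
$$G\leftarrow\mathcal G\otimes_{\mathcal A}E\to\mathcal B\otimes_{\mathcal A}E .$$
The section $M\to G$ therefore gives a quasi-isomorphism $M\to\mathcal B\otimes E$ of dg $K$-algebras. So $M'\to(\mathcal B\otimes E)\otimes_MM'$ is a quasi-isomorphism.

The image of $\tau$ lies in the ideal generated by finitely many of the odd generators of $E$, and is thus nilpotent. Hence some power of $\tau$ is a boundary, a contradiction.

Steps 1 and 2 show that $H_q=0$ for every even $q\ge2$ with $t-1\le q\le m$. This proves (i).

*Step 3.* Let $t\le1$, and let $f_1,\dots,f_a\in I$ be independent in $H_1=H_1(G)$. Step 1 provides chain derivations of degree $-1$ dual to their classes. So the product of these classes in $H_a(G)$ is nonzero.

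Let $R$ be the localization at $\mathfrak p$ of a jet ring of finite order that contains the $f_i$, and let $K'$ be its residue field. By naturality, the product is also nonzero in $\operatorname{Tor}^R_a(K',R/(f_1,\dots,f_a))$. We use Bruns's theorem [6, Theorem 2.3.14] in the following form. For an ideal $J$ of a regular local ring $R$ containing a field, any product of more than $\operatorname{ht}J$ elements of $\operatorname{Tor}_1^R(K',R/J)$ is zero. Hence $(f_1,\dots,f_a)$ has height $a$, and the sequence is regular. q.e.d.

*Proof of Theorem 2.* In view of Theorem 1 and Proposition 2, only the "only if" part remains. Extend $\mathcal P$ to a Tate resolution with $C_{s+1}=0$. Let $q\ge2$ be the least index with $H_q=0$, so that $q\le s+1$.

We claim that $Q_{q-1}$ is free. If $q=s+1$, it equals $C_s$. If $q\le s$, Lemma 3(ii) shows that $C_{q+1}\to C_q\to C_{q-1}$ is exact after tensoring with any module. So $Q_{q-1}$ is flat. It is free by Lemma 3(i) and (F3).

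If $q\ge3$, Proposition 3(i) applies with $m=t=q-1$. It gives $t\ge3$ and $H_{t-1}=0$, contrary to the choice of $q$. Thus $q=2$, and Proposition 3(ii) applies with $m=1$.

Apply Lemma 3(i) to the $\mathcal A_{\mathfrak p}[d]$-module $I$. We get a family $(f_\alpha)$ that is a basis of $K\otimes I$, and hence a regular sequence, with $I=(f_\alpha)+\mathfrak aI$. It remains to show that this family generates $I$.

Let $J$ be the image of $I$ in $R=\mathcal A_{\mathfrak p}/(f_\alpha)$, so that $J=\mathfrak aJ$. Since $\mathfrak p$ is generic, $\mathfrak a^b\subset I$ for some $b$. Then
$$\mathfrak a^bR\subset J=\mathfrak a^{b+1}J\subset\mathfrak a^{b+1}R .$$
The ideal $\mathfrak a^bR$ is finitely generated, so it vanishes by Nakayama's lemma. Therefore $J=\mathfrak a^bJ=0$. q.e.d.

To reach special solutions, we cannot use semicontinuity, because the modules (1) have infinite rank over $\mathcal B$. For example, the operator $1-\varepsilon d_1$ is invertible at $\varepsilon=0$ and at no other value of $\varepsilon$. We use instead the following two lemmas, proved in Section 5. A *differential valuation ring* will mean the ring $\mathcal O$ of a non-trivial real valuation $w$ of a differential field such that $w(d_\lambda a)\ge w(a)$ for all $a$.

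**Lemma 4.** *Let $R\supset\mathbb Q$ be a local differential domain. Suppose that its maximal ideal $\mathfrak m\ne0$ is generated by the derivatives of finitely many elements. Then there is a local differential homomorphism from $R$ to a differential valuation ring whose kernel is strictly smaller than $\mathfrak m$.*

**Lemma 5.** *Let $\mathcal O$ be a differential valuation ring with residue field $\kappa$ and fraction field $F$. Let $C$ be a complex of finite free $\mathcal O[d]$-modules. If $H_t(\kappa\otimes C)\ne0$ and $H_{t\pm1}(\kappa\otimes C)=0$, then $H_t(F\otimes C)\ne0$.*

*Proof of Theorem 3(i).* Put $C=C(\mathcal P)$, and fix a generic solution $\mathfrak p_0\subset\mathfrak p$. Let $\mathcal X$ be the set of solutions $\mathfrak q$ with $\mathfrak p_0\subset\mathfrak q\subset\mathfrak p$ such that $H_i(K(\mathfrak q)\otimes C)\ne0$ for some $i\ge2$. By Theorem 2, $\mathfrak p_0\notin\mathcal X$. Suppose that $\mathcal X$ is not empty.

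The intersection $\mathfrak q$ of a chain in $\mathcal X$ is a solution. By Lemma 2, all cokernels in $C/\mathfrak qC$ become free after inverting some $f\notin\mathfrak q$. Its homology is then torsion-free and commutes with base change. Some member of the chain does not contain $f$, so $\mathfrak q\in\mathcal X$. By Zorn's lemma, $\mathcal X$ has a minimal element, which we now call $\mathfrak q$.

Let $t\ge2$ be the top degree of the homology of $K(\mathfrak q)\otimes C$. Apply Proposition 3(i) at $\mathfrak q$, with $m=s$ and $Q_s=C_s$. It shows that the homology vanishes in degree $t-1$. It also vanishes in degree $t+1$.

By Lemmas 1 and 4, the ring $\mathcal A_{\mathfrak q}/\mathfrak p_0$ has a local homomorphism to a differential valuation ring whose kernel is a solution $\mathfrak q'\subsetneq\mathfrak q$. The residue field of that ring extends $K(\mathfrak q)$, and its fraction field extends $K(\mathfrak q')$. Lemma 5 gives $\mathfrak q'\in\mathcal X$, contradicting minimality. q.e.d.

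So far we have not used that the equations are variational. This enters now. The count of jets that vanish to half the order is familiar from the theory of jet schemes [17]. We combine it with the inverse second Noether theorem.

*Proof of Theorem 3(ii).* Put $g=g(\mathfrak p)$ and $\chi=r_2-r_3+\cdots$. By (i), the Noether operator $C_2\to C_1$ has rank $\chi$ along $\mathfrak p$, and $K\otimes I$ has rank $r-\chi$. Since $\ell$ vanishes on the image of $C_2$, we have $g\ge\chi$.

Write the generating Noether identities as $\sum\Delta_a^{A,\Lambda}d_\Lambda\mathcal E_A=0$. With differential indeterminates $\varepsilon^a$, put
$$u^A=\sum(-1)^{|\Lambda|}d_\Lambda(\Delta_a^{A,\Lambda}\varepsilon^a),\qquad u=\sum d_\Lambda(u^A)\,\partial_A^\Lambda .$$
The expression $u^A\mathcal E_A$ is a total divergence, so its variational derivatives vanish. Since $\ell$ is self-adjoint, this gives
$$u(\mathcal E_A)=-\sum(-1)^{|\Lambda|}d_\Lambda\big(\partial^\Lambda_A(u^B)\,\mathcal E_B\big).\tag{3}$$
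Let $c\ge1$ bound the jet order of the $\mathcal E_A$. Let it also bound the jet orders of all coefficients, and the lengths of all multi-indices, in the expanded forms of $u^A$ and (3).

For large $j$, let $S$ be the completion of $K[y^A_\Lambda:|\Lambda|<2j]$ at the $K$-point $z$ given by $\mathfrak p$. Let $J\subset S$ be the ideal generated by the $d_\Lambda\mathcal E_A$ with $|\Lambda|<2j-2c$. We estimate $\dim S/J$ in two ways. The symbols $\lesssim$, $\gtrsim$ and $\approx$ ignore terms $O(j^{n-1})$.

By (F1), the generators of $J$ span a subspace of $K\otimes I$ of dimension $\approx(r-\chi)(2j)^n/n!$. By Proposition 3(ii), a basis chosen among them is a regular sequence. It remains regular in $S$ by flatness. Hence
$$\dim S/J\lesssim\chi\,2^nj^n/n!.\tag{4}$$

For the lower bound, let $T_m$ be the space of vectors $(v^A_\Lambda)_{|\Lambda|<m}$ annihilated by the differentials at $z$ of all $d_\Lambda\mathcal E_A$ with $|\Lambda|<m-2c$. By (F1), $\dim T_m=gm^n/n!+O(m^{n-1})$. So the kernel $W$ of the projection $T_{2j}\to T_j$ satisfies
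$$\dim W\gtrsim g(2^n-1)j^n/n!.$$
By the Leibniz rule, $d_\Lambda\mathcal E_A$ is affine in the variables of order at least $j$ when $|\Lambda|<2(j-c)$. Therefore $J$ vanishes on the germ of the affine space $z+W$.

Now replace the $\varepsilon^a_\Sigma$ by elements of $K$, with $\varepsilon^a_\Sigma=0$ for $|\Sigma|<2c$. A term of $d_\Lambda u^A$, or of $d_\Lambda$ applied to (3), survives only if at least $c$ of the derivatives in $d_\Lambda$ fall on $\varepsilon$. Thus $u(y^A_\Lambda)$ has order at most $|\Lambda|$. Likewise, $u(d_\Lambda\mathcal E_A)$ is a combination of the $d_\Sigma\mathcal E_B$ with $|\Sigma|\le|\Lambda|$, and its coefficients have order at most $|\Lambda|$. We obtain $K$-derivations of $S$ that preserve $J$.

The operator $\varepsilon\mapsto(u^A)$ is adjoint to the Noether operator, so it has rank $\chi$ along $\mathfrak p$. The restriction on $\varepsilon$ has codimension independent of $j$. By (F1), we can choose $b\gtrsim\chi j^n/n!$ of these derivations, $u_1,\dots,u_b$, whose values at $z$ have independent components of order less than $j$. These values are independent modulo $W$.

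Consider the homomorphism
$$S\to K[[W,t_1,\dots,t_b]],\qquad f\mapsto\Big(\exp\big(\textstyle\sum t_iu_i\big)f\Big)\Big|_{z+W},$$
where $K[[W]]$ denotes formal functions on $W$. It kills $J$. It is surjective because its tangent map is injective. Hence
$$\dim S/J\gtrsim\big(g(2^n-1)+\chi\big)j^n/n!.\tag{5}$$
Comparing (4) and (5) as $j\to\infty$, we get $g(2^n-1)\le\chi(2^n-1)$. Thus $g=\chi$. q.e.d.

**Remark 2.** At a non-generic solution, Theorem 3 gives necessary conditions for a finite complex. We do not claim that they are sufficient there.

## 4. Examples

**Example 1.** The BF Lagrangian studied in [10] can be written as $\mathcal L=\phi\,d_\mu B^\mu$. Its equations are linear, so its shell is irreducible and reduced. The equations $d_\mu\phi=0$ contribute to $K\otimes I$ a direct summand isomorphic to the left ideal $(d_1,\dots,d_n)$ of $K[d]$. This ideal has projective dimension $n-1$. By Theorem 3(i), every finite Koszul–Tate complex has $s\ge n$. So the bound $N\le n-2$ in Theorem 1(ii) is sharp.

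**Example 2.** Add a field $\psi$, and put
$$\mathcal L=\phi\,d_\mu B^\mu+\tfrac12\phi^2\psi .$$
The ideal $I$ is generated by $\phi^2$, the $\phi_\Lambda$ with $|\Lambda|>0$, and the $d_\Lambda(d_\mu B^\mu+\phi\psi)$. The last elements can replace the $B^1_{1+\Lambda}$ as coordinates, so this is a regular sequence. The shell has one component, which is not reduced. Its equations therefore cannot be made part of a coordinate system, as the usual regularity condition demands. Nevertheless, Theorem 1(i) gives a finite homology regular complex at the generic solution.

Since $d_\lambda(\phi^2)=2\phi\phi_\lambda\in\mathfrak pI$, the class of $\phi^2$ spans a submodule $K[d]/(d_1,\dots,d_n)$ of $K\otimes I$. Its projective dimension is $n$, the global dimension of $K[d]$. So $K\otimes I$ also has projective dimension $n$, and $s\ge n+1$. The bound $N\le n-1$ is thus sharp, and the framework of [10] does contain theories with a singular shell.

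**Example 3.** Let $\mathcal L$ be defined at $y=0$, with Taylor series beginning in degree at least three, and suppose that not all $\mathcal E_A$ vanish. Then there is no finite Koszul–Tate complex at the zero solution $\mathfrak p$.

Indeed, $K=k$ and $g(\mathfrak p)=r$. If a finite complex existed, Theorem 3 would show that $K\otimes I$ has rank zero. Let $p$ be the lowest degree that occurs in the $\mathcal E_A$, and let $e\ne0$ be the part of degree $p$ of one of them. Taking the part of degree $p$ is a $k[d]$-linear map on $K\otimes I$. The polynomials $d_\Lambda e$ have distinct leaders, so they are linearly independent. Hence the rank is positive, a contradiction.

This applies to the following theories, whenever their field equations are not identically zero:

- first-order gravity, with Lagrangian $\epsilon_{a_1\dots a_n}e^{a_1}\wedge\dots\wedge e^{a_{n-2}}\wedge F^{a_{n-1}a_n}$ and $n\ge4$, at vanishing coframe and connection;
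- Chern–Simons theory in odd dimension $n\ge5$, at the zero connection;
- gravity written in terms of a coframe, with a Lagrangian that is a homogeneous polynomial of degree at least three in the curvature, at the flat coframe.

Near these solutions, no finite enlargement of the usual set of antifields gives a Koszul–Tate complex.

## 5. Appendix

Let $P$ be a finite free $R[d]$-module. Its monomials $d_\Lambda e_i$ are ranked compatibly with differentiation, and first of all by the order $|\Lambda|$. Let $P^{(m)}$ be the $R$-span of the monomials of order at most $m$.

*Proof of Lemma 2.* This is the usual proof of generic freeness. Write $Q=P/Z$. By Dickson's lemma, the leading monomials of the elements of $Z$ are the derivatives of the leading monomials of finitely many of them. Let $f$ be the product of the leading coefficients of these elements. The monomials that lead no element of $Z$ are independent in $Q$. They span $Q[1/f]$ by the division algorithm. q.e.d.

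*Proof of Lemma 3.* (i) The order estimate below is in the spirit of Levi's lemma [13]. Write $Q=P/Z$. Choose a finite Gröbner basis $\bar z_i$, of orders $m_i$, for the image of $Z$ in $\kappa\otimes P$. Call a monomial standard if it leads no element of this image. The standard monomials form a basis of $\kappa\otimes Q$.

Lift the $\bar z_i$ to elements $z_i\in Z$, and choose $c$ such that $z_i$ has order at most $m_i+c$. The coefficients of the terms of $z_i$ of order greater than $m_i$ lie in $\mathfrak m$. Let $\mathfrak a$ be generated by their derivatives of order less than $c$. By the Leibniz rule,
$$d_\Lambda z_i\in P^{(m)}+\mathfrak aP\qquad\text{if }|\Lambda|+m_i\le m .$$
Together with the standard monomials of order at most $m$, these elements span $P^{(m)}$ modulo $\mathfrak m$. By Nakayama's lemma, they span it modulo $\mathfrak a$. This holds for every $m$, so the standard monomials span $Q/\mathfrak aQ$.

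(ii) Apply (i) to $Q=\operatorname{coker}(P'\to P)$, and let $E$ be the free $R$-module on the resulting family. By hypothesis, $E\to P''$ is injective modulo $\mathfrak m$. Let $W$ be a module with $\mathfrak aW=0$. Then $W\otimes E\to W\otimes Q$ is surjective, and $W\otimes E\to W\otimes P''$ is injective by (F3). So $W\otimes Q\to W\otimes P''$ is injective, which is the required exactness. For a module killed by a power of $\mathfrak a$, use the filtration by the $\mathfrak a^iW$ and the flatness of the three terms. q.e.d.

*Proof of Lemma 4.* Valuations were used to study specializations of solutions by Cohn [7]. Let $\mathfrak m$ be generated by the derivatives of $a_1,\dots,a_l$. Choose a valuation ring of the fraction field of $R$ that dominates $R$.

Fix $m\ge1$, and let $f$ have least value among the $d_\Lambda a_i$ with $|\Lambda|\le m$. Localize the valuation ring at the smallest prime containing $f$, and divide by the largest prime not containing $f$. The result has rank one. It gives a valuation $v:R\to[0,\infty]$, possibly infinite on nonzero elements, with
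$$\min_{i,\ |\Lambda|\le m}v(d_\Lambda a_i)=1 .$$
Put
$$w_m(a)=\min_\Lambda\big(v(d_\Lambda a)+|\Lambda|/m\big).$$
This is the Gauss valuation of the Taylor series $\sum d_\Lambda(a)x^\Lambda/\Lambda!$, so it is again a valuation. It satisfies
$$w_m(d_\lambda a)\ge w_m(a)-1/m,\qquad 1\le\min_iw_m(a_i)\le2 .$$

Let $w$ be a cluster point of the sequence $(w_m)$ in the compact space $[0,\infty]^R$. It is a valuation with $w(d_\lambda a)\ge w(a)$ and $1\le\min_iw(a_i)\le2$. Hence $w\ge1$ on $\mathfrak m$, and $\{w=\infty\}$ is a differential prime strictly contained in $\mathfrak m$. The valuation ring of $w$ in the residue field of this prime is the required ring. q.e.d.

*Proof of Lemma 5.* We first show that the $\mathcal O$-torsion $T$ of a finitely generated $\mathcal O[d]$-module $Q$ is killed by one nonzero element.

Let $P\to Q$ be a finite free cover, and let $Z$ be the preimage of $T$. Put $Z^{(m)}=Z\cap P^{(m)}$. The quotient $P^{(m)}/Z^{(m)}$ is finitely generated and torsion-free, so $Z^{(m)}$ is a direct summand of $P^{(m)}$. Thus $\bigoplus_m\kappa\otimes Z^{(m)}$ is a graded submodule of $\bigoplus_m\kappa\otimes P^{(m)}$ over the Rees ring of $\kappa[d]$.

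That ring is Noetherian, so this submodule has finitely many homogeneous generators. By Nakayama's lemma in each $Z^{(m)}$, their lifts generate $Z$ over $\mathcal O[d]$. Choose $\pi\ne0$ that kills their images in $T$. Since $d_\lambda\pi\in\pi\mathcal O$, the elements killed by $\pi$ form an $\mathcal O[d]$-submodule. Hence $\pi T=0$.

The valuation is real, so each finitely generated torsion $\mathcal O$-module is killed by a power of any given finitely generated proper ideal. By Lemma 3(ii) and passage to direct limits, $H_{t\pm1}(W\otimes C)=0$ for every torsion module $W$.

Taking $W=\mathcal O/a\mathcal O$ for all $a\ne0$, we see that $H_{t-1}(C)$ is divisible. Its torsion submodule is then divisible as well. It lies in the torsion of $\operatorname{coker}(C_t\to C_{t-1})$, which is killed by one nonzero element, so it is zero. Thus $H_{t-1}(C)$ is flat. The universal coefficient sequence gives
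$$\kappa\otimes H_t(C)=H_t(\kappa\otimes C)\ne0 .$$
Finally, take $W=F/\mathcal O$. The vanishing of $H_{t+1}(W\otimes C)$ shows that $H_t(C)$ embeds in $H_t(F\otimes C)$. q.e.d.
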